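\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}:\ }{\hfill$\Box$\par\medskip}

\title{\bf The Cauchy problem for the negative order MKdV hierarchy and a parametric formula for its finite energy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

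\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem on the line for the negative order MKdV equations of every order that admit the zero vacuum, that is, for the sine-Gordon and sinh-Gordon hierarchies. With the potential written as $u=v_x$, their solution maps extend uniquely to commuting continuous global flows on the space $\sinh v\in L^2(\R)$. No smallness, smoothness, integral constraint or spectral assumption is required. Every such solution is a uniform limit of ratios of determinants built from finitely many spectral functions of the initial datum. In particular, $w_{xt}=\sin w$ is globally well-posed in $L^2(\R)$ and $H^1(\R)$ for arbitrary data. The equations with nonzero vacuum are solved globally for real data satisfying Muckenhoupt's condition, without decay or periodicity. Finally, we show that Qiao's Neumann-like system yields no potential in $L^1$, so its parametric formula does not contain the decaying solitons.
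\end{abstract}

\noindent{\it AMS Subject: 35Q53; 37K10; 37K35}

\section{Introduction}

Inverting the recursion operator of the modified Korteweg-de Vries (MKdV) equation produces a sequence of nonlocal equations that starts with the sine-Gordon and sinh-Gordon equations \cite{V}. Qiao \cite{Q} generated this negative order hierarchy from the kernel of a Lenard operator, gave its Lax pairs, and obtained finite-parameter families of solutions from a Neumann-like system. He expected his formula to cover decaying potentials, and left their explicit description for later work.

The hierarchy has since been divided into an odd part, with zero vacuum, and an even part, with nonzero vacuum \cite{GFMZ,AFGLZ}. Soliton and finite-gap solutions are known \cite{GFMZ,GH}; see also \cite{Ch} for the negative KdV hierarchy. The results on the Cauchy problem that we know of concern the lowest equations. Inverse scattering for $w_{xt}=\sin w$ goes back to \cite{AKNS,KN}. Pelinovsky and Sakovich \cite{PS} proved its global well-posedness on the line for small data with $\sin w\in H^1\cap\dot H^{-1}$, a class without kinks. Half-line problems in weighted Sobolev spaces are solved in \cite{Ka}, and periodic problems in \cite{SM,UYK}. The low regularity theories for KdV, MKdV and the KdV hierarchy \cite{KV,HKV,KKL} deal with positive flows.

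The difficulty with the $m$-th odd equation is that its dispersion relation $\la^{1-2m}$ has a pole on the continuous spectrum. Its right-hand side contains $2m-1$ nested integrations, and it decays only if the solution satisfies nonlinear integral constraints.

In this paper we solve the Cauchy problem for all $m$ at once, assuming only that $\int|\sinh v|^2dx<\infty$. Thus $u=v_x$ may be a distribution in $H^{-1}$. Well-posedness is understood as in \cite{KV,HKV}: strong solutions are unique, they exist globally for a dense set of data, and the solution map extends continuously to the whole space. For $m=1$ we also prove existence and uniqueness of distributional solutions for all data. A determinant formula represents all of these solutions.

The proof characterizes the flow by an entire matrix function that connects the Jost solutions at two times. Entire cocycles were put at the centre of the Toda hierarchy by Remling \cite{R}. The approximation of an exponential multiplier by rational ones is used in Kotani's construction of the KdV flow \cite{Ko,KKZ}. Polynomial Darboux matrices and their determinant formulas are classical \cite{NM,MS}. What we add is a bound for the entire matrix in terms of the energy alone, together with a Liouville argument that prevents any loss of energy at spatial infinity.

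Section 2 fixes the equations. Section 3 proves the bound and a compactness property, and Section 4 constructs the flows. Section 5 identifies them with the solutions of the odd equations, and Section 6 gives the parametric formula. Section 7 treats the even equations. The last section compares the results with the Neumann-like system.

\medskip
We use the following conventions. The Pauli matrices are $\s_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\s_3=\diag(1,-1)$, and $e_1,e_2$ is the standard basis. The space $C_0$ consists of the continuous functions on $\R$ that vanish at infinity, and $C_b$ of the bounded continuous ones.

Two cases are treated together. In the {\it real case} (sinh-Gordon), $v$ is real and we put $\varsigma=I$. In the {\it imaginary case} (sine-Gordon), $v$ is purely imaginary, is taken modulo $i\pi$, and $\varsigma=\s_3$. The phase space is
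\[
X=\Big\{v \text{ measurable}:\ E(v)=\int_\R|\sinh v|^2dx<\infty\Big\}.
\]
Its metric $d(v,v')$ is $\|\sinh v-\sinh v'\|_{L^2}$ in the real case and $\|e^{2v}-e^{2v'}\|_{L^2}$ in the imaginary case. The set $C_c^\infty$ is dense in $X$. The space $X^1$ consists of the locally absolutely continuous $v\in X$ with $v_x\in L^2$, with $\|v_x-v'_x\|_{L^2}$ added to the metric.

We write $v_\nu\wto v$ if $E(v_\nu)$ is bounded and $e^{\pm2v_\nu}\to e^{\pm2v}$ in $L^1_{loc}$. Then $E(v)\le\liminf E(v_\nu)$ by Fatou's lemma. Almost everywhere convergence and convergence of norms imply convergence in $L^2$, and $L^2$-convergent sequences have uniformly small tails. Hence
\begin{gather}
v_\nu\to v\text{ in }X\iff v_\nu\wto v\ \text{ and }\ E(v_\nu)\to E(v),\label{top1}\\
v_\nu\to v\text{ in }X,\quad |x_\nu|\to\infty\ \Longrightarrow\ v_\nu(\cdot+x_\nu)\wto0.\label{top2}
\end{gather}

\section{Inverse recursion operator and strong solutions}

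The MKdV spectral problem is
\begin{equation}\label{sp}
\psi_x=(-i\la\s_3+u\s_1)\psi,\qquad u=v_x.
\end{equation}
The standard gauge change $\psi=e^{v\s_1}\phi$, with $z=i/\la$, turns it into
\begin{equation}\label{gsp}
\phi_x=z^{-1}S\phi,\qquad S=\s_3e^{2v\s_1}=e^{2v}N_++e^{-2v}N_-,
\end{equation}
where $N_\pm=\frac12\s_3(I\pm\s_1)$. No derivative of $v$ appears. We have
\[
[N_\pm,\s_1]=\pm2N_\pm,\quad [N_+,N_-]=-\s_1,\quad \s_1S\s_1=-S,\quad \varsigma\overline S\varsigma=S.
\]

Starting from a constant $G_0$, consider the recursion
\begin{equation}\label{rec}
A_{j,x}=-2e^{2v}G_j,\qquad B_{j,x}=2e^{-2v}G_j,\qquad G_{j+1,x}=e^{2v}B_j-e^{-2v}A_j.
\end{equation}
For smooth $v$, the function $H=e^{2v}B_j+e^{-2v}A_j$ satisfies $H_x=2uG_{j+1,x}$ and $G_{j+1,xx}=2uH+4G_j$. Therefore ${\cal L}G_{j+1}=-G_j$, where ${\cal L}=-\frac14\pa^2+u\pa^{-1}u\pa$ is the recursion operator. Up to a scaling of time, the negative order hierarchy of \cite{Q} is thus
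\begin{equation}\label{hier}
v_t=G_m,\qquad m=1,2,\dots.
\end{equation}
The {\it even equations} have $G_0\ne0$ (that is, $a_3\neq0$ in \cite{Q}) and are postponed to Section 7. The {\it odd equations} have $G_0=0$ and $A_0=B_0=1$, and all later terms vanish at infinity. The first one is $v_{xt}=2\sinh2v$.

Let $\cal I$ be an interval containing $0$. A {\it strong solution} of the $m$-th odd equation is a function $v\in C({\cal I};X)$ for which (\ref{rec}) has a solution with
\[
G_1,A_1,B_1,\dots,A_{m-1},B_{m-1},G_m\in C({\cal I};C_0),\qquad v(t)=v(0)+\int_0^tG_m\,ds.
\]
From now on $n=2m-1$. In terms of $M_{2j}=A_jN_++B_jN_-$ and $M_{2j-1}=-G_j\s_1$, the recursion reads
\begin{equation}\label{Mrec}
M_0=\s_3,\qquad M_{k,x}=[S,M_{k-1}],\quad 1\le k\le n.
\end{equation}
Conversely, by induction, any solution of (\ref{Mrec}) with $M_1,\dots,M_n\in C_0$ has this form.

\section{Jost solutions and entire transition matrices}

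Put $\rho=\re z$. We call a function $a$ {\it normalized} if it is holomorphic for $\rho>0$, satisfies $|a|\le Ce^{C/\rho}$, and tends to $1$ uniformly as $\rho\to\infty$.

\begin{lemma}\label{jost}
For $v\in X$ and $\rho>0$ there is a unique matrix $F=(F^-,F^+)$ with
\[
F_x=z^{-1}(SF-F\s_3),\qquad F^-(-\infty,z)=e_1,\qquad F^+(+\infty,z)=e_2.
\]
It is holomorphic in $z$, satisfies $\varsigma\overline{F(x,\bar z)}\varsigma=F(x,z)$, and
\begin{equation}\label{Fb}
|F^\pm|\le e^{4E(v)/\rho},\qquad \|F-I\|\le C(E(v)/\rho)^{1/4}\ \text{ if }\rho\ge E(v).
\end{equation}
In particular $a=\det F$, which is independent of $x$, is normalized.

If $v_\nu\wto v$, then along a subsequence $F_\nu\to F\Gamma$ locally uniformly in $(x,z)$, where $\Gamma=\diag(\gamma_-(z),\gamma_+(z))$ has normalized entries. If $v_\nu\to v$ in $X$, then $F_\nu\to F$.
\end{lemma}

\begin{pf}
The substitution $x\mapsto-x$, $f\mapsto\s_1f$ interchanges the problems for the two columns, so we consider $f=F^-$. Suppose first that $v$ has compact support. Put $k=1/z$, $s=\sinh v$, $c=\cosh v$ and $y=sf_1+cf_2$. The equation becomes
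\[
f_{1,x}=2ksy,\qquad f_{2,x}=-2kcy.
\]
Since $c$ is real and $|k|^2/\re k=1/\rho$,
\[
(|f|^2)_x=-4\re\big[ky\big(\bar y-(s+\bar s)\bar f_1\big)\big]\le-2\re k\,|y|^2+8\rho^{-1}|s|^2|f|^2.
\]
Let $\epsilon=\rho^{-1}\int_{-\infty}^x|s|^2$. Gronwall's inequality gives $|f|^2+2\re k\int_{-\infty}^x|y|^2\le e^{8\epsilon}$. The Cauchy--Schwarz inequality then gives $|f_1-1|\le\sqrt{2\epsilon}\,e^{4\epsilon}$. As $|f_2|^2\le e^{8\epsilon}-|f_1|^2$, we obtain
\begin{equation}\label{tail}
|f|\le e^{4\epsilon},\qquad |f-e_1|\le C\epsilon^{1/4}\ \text{ if }\epsilon\le1.
\end{equation}
For general $v$, truncate and apply the theorems of Arzel\`a--Ascoli and Montel. This yields a holomorphic solution satisfying (\ref{tail}), so that $f(-\infty)=e_1$.

The Wronskian of two solutions is a multiple of $e^{-2x/z}$. Hence every solution bounded at $-\infty$ is a multiple of $F^-$. This proves uniqueness and the symmetry. If $v_\nu\wto v$, the same compactness argument gives a bounded limit, which must be $\gamma_-F^-$. Letting $x\to-\infty$ in the limit of (\ref{Fb}) shows that $\gamma_-$ is normalized. If $v_\nu\to v$ in $X$, then (\ref{tail}) itself passes to the limit, and $\gamma_-=1$.
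\end{pf}

The bounds (\ref{Fb}) degenerate on the imaginary axis. To cross it we use Levinson's theorem (\cite{Le}; see also \cite[Section 1]{Lo}): {\it if $\mu:(0,R)\to[e,\infty)$ is decreasing and $\int_0^R\log\log\mu<\infty$, then the holomorphic functions on the square $|\re z|,|\im z|<R$ with $|f(z)|\le\mu(|\re z|)$ are uniformly bounded on each compact subset.}

\begin{lemma}\label{div}
{\rm(i)} Let $a,h$ be holomorphic in $\{|z|<8R\}\setminus i\R$, with $|a|,|h|\le e^{L/|\rho|}$, and with $|a|\ge\frac12$ where $|\rho|\ge R$. If $f=h/a$ extends holomorphically to $|z|<8R$, then $|f|\le C(R,L)$ for $|z|\le R$.

{\rm(ii)} Let $f$ be entire. Suppose that, for $\rho>0$, both $f(z)$ and $f(-z)$ have the form $h/a$ with $|h|\le Ce^{C/\rho}$ and $a$ normalized. Then $f$ is constant.
\end{lemma}

\begin{pf}
(i) Let $0<\rho<2R$ and $|\im z|<2R$. The disc with centre $z+2R$ and radius $2R+\rho/2$ lies in $\{|\zeta|<8R,\ \re\zeta\ge\rho/2\}$. The mean of $\log|a|$ over its boundary is at least $\log|a(z+2R)|\ge-\log2$. Since
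\[
\log^+|f|\le\log^+|h|+\log^+|a|-\log|a|,
\]
the mean of $\log^+|f|$ is at most $4L/\rho+\log2$. The Poisson kernel at $z$ is at most $10R/\rho$, so $\log|f(z)|\le C(R,L)\rho^{-2}$. The same holds for $\rho<0$, and Levinson's theorem applies.

(ii) For large $R$, the function $f$ is bounded in $|\rho|\ge R$. Part (i), applied to all vertical translates of $f$, bounds it in $|\rho|\le R$. Now use Liouville's theorem.
\end{pf}

By a {\it loop} we mean an entire $2\times2$ matrix function with
\[
T(-z)=\s_1T(z)\s_1,\qquad \varsigma\overline{T(\bar z)}\varsigma=T(z).
\]
If $\det T(0)=1$, then $T(0)=\pm e^{-\delta\s_1}$, with $\delta$ real or imaginary according to the case. Conjugation of $S$ by $T(0)$ then replaces $v$ by $v+\delta$.

Let $D$ be a diagonal loop with $D(0)=I$. We call $\wt v\in X$ a {\it $D$-transform} of $v\in X$ if for every $x$ there is a loop $T(x,\cdot)$ such that
\begin{equation}\label{key}
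TF=\wt FD\quad(\rho>0),\qquad \det T=\det D.
\end{equation}
This {\it transition matrix} $T$ is determined by $v,\wt v,D$, and (\ref{key}) implies $\wt a=a$. The relation commutes with translations in $x$. Transforms can be composed by multiplying the matrices $T$ and $D$, and they can be inverted when $\det D=1$.

\begin{lemma}\label{bd}
Let $\wt v$ be a $D$-transform of $v$, where $E(v),E(\wt v)\le E_0$ and $D$ belongs to a locally bounded family. Then $T$ is bounded on $\R\times\{|z|\le R\}$ by a constant depending only on $E_0$, $R$ and the family. Moreover,
\begin{equation}\label{Tx}
zT_x=\wt ST-TS,\qquad \wt S=T(x,0)\,S\,T(x,0)^{-1}.
\end{equation}
If $\det D=1$, then $v$ has at most one $D$-transform.
\end{lemma}

\begin{pf}
For $\rho>0$ we have $T=\wt FD(\adj F)/a$, and the loop symmetry covers $\rho<0$. The bound follows from Lemma \ref{div}(i) with $R$ large.

For large $\rho$, differentiating $\wt FDF^{-1}$ gives the first identity in (\ref{Tx}). By Vitali's theorem $T$ is jointly continuous, and the integrated identity extends to all $z$ by analyticity. Setting $z=0$ gives the second identity.

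Two $D$-transforms of $v$ are $I$-transforms of each other. Their transition matrix is independent of $z$ by Lemma \ref{div}(ii), and it tends to $I$ as $\rho\to\infty$. So they coincide by (\ref{Tx}).
\end{pf}

In the sequel $\theta$ denotes a real odd polynomial.

\begin{proposition}\label{cl}
Let $v_\nu\wto v$, and let $\wt v_\nu$ be a $D_\nu$-transform of $v_\nu$ with $E(\wt v_\nu)$ bounded. Suppose that $D_\nu\to D=e^{\theta\s_3}$ locally uniformly. Then $v$ has a $D$-transform $\wt v$, we have $\wt v_\nu\wto\wt v$, and $T_\nu\to T$ locally uniformly in $(x,z)$. Also $T(x,\cdot)\to D$ as $|x|\to\infty$. If $v_\nu\to v$ in $X$, the convergence $T_\nu\to T$ is uniform in $x\in\R$.
\end{proposition}

\begin{pf}
By Lemma \ref{bd}, the $T_\nu$ are uniformly bounded for bounded $z$, and $\|\wt S_\nu\|\le C\|S_\nu\|$. Since $S_\nu$ converges in $L^1_{loc}$, (\ref{Tx}) and the maximum principle make the $T_\nu$ locally equicontinuous in $x$. Pass to a subsequence with $T_\nu\to T$. Then $\wt S_\nu\to T(x,0)ST(x,0)^{-1}$ in $L^1_{loc}$, so $\wt v_\nu\wto\wt v$ for some $\wt v\in X$. Along a further subsequence, Lemma \ref{jost} gives
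\begin{equation}\label{defect}
TF\Gamma=\wt F\,\wt\Gamma D.
\end{equation}

We claim that $\wt\Gamma=\Gamma$. By Montel's theorem, $T(x_j,\cdot)\to T_\infty$ along some sequence $x_j\to-\infty$, and $T_\infty$ is a loop of determinant one. The first column of (\ref{defect}) gives
\[
T_\infty e_1=g\,e^{\theta}e_1,\qquad g=\wt\gamma_-/\gamma_-.
\]
So $g$ extends to an entire function. The loop symmetry yields $T_\infty=\diag(g(z)e^\theta,g(-z)e^{-\theta})$. Hence $g(-z)=1/g(z)=\gamma_-/\wt\gamma_-$ for $\rho>0$. By Lemma \ref{div}(ii), $g$ is constant, and so $g=1$. The same argument at $+\infty$ gives $\wt\gamma_+=\gamma_+$.

Thus $\wt v$ is the $D$-transform of $v$. By uniqueness, the whole sequence converges. For the last two assertions, let $|x_\nu|\to\infty$ and apply what has been proved to the translates by $x_\nu$, using (\ref{top2}). The transform of $0$ is $0$, with transition matrix $D$. Therefore $T(x_\nu,\cdot)\to D$, and also $T_\nu(x_\nu,\cdot)\to D$ when $v_\nu\to v$ in $X$.
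\end{pf}

\section{Darboux transformations and global flows}

\begin{lemma}\label{dar}
Given $E_0$ and an odd $n$, there is $h_0>0$ with the following property. If $E(v)\le E_0$ and $0<|h|\le h_0$, then $v$ has a transform $\wt v$ with $D=I+hz^n\s_3$, and $E(\wt v)=E(v)$. The transition matrix is a polynomial in $z$ with leading term $hz^n\s_3$.
\end{lemma}

\begin{pf}
The polynomial $\det D=1-h^2z^{2n}$ has $2n$ simple zeros $\zeta$. Since $n$ is odd, they satisfy $|\re\zeta|\ge c_n|h|^{-1/n}$ with $c_n>0$. For $\re\zeta>0$ put
\[
f_\zeta=F^\pm(x,\zeta)\ \text{ if }h\zeta^n=\pm1,\qquad f_{-\zeta}=\s_1f_\zeta.
\]
We look for $T=hz^n\s_3+\sum_{l=0}^{n-1}T_l(x)z^l$ with
\begin{equation}\label{lin}
T(x,\zeta)f_\zeta=0\quad\text{for all }\zeta.
\end{equation}
For each row this is a square linear system. When $F$ is replaced by $I$, it is a Lagrange interpolation problem with the unique solution $T=D$. In the variable $|h|^{1/n}z$ the nodes are fixed, while $F(x,\zeta)\to I$ uniformly as $h\to0$ by (\ref{Fb}). So (\ref{lin}) is uniquely solvable for $|h|\le h_0$.

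By uniqueness, $T$ is a loop. It is locally absolutely continuous in $x$. Also $\det T=\det D$, because the zeros and the leading coefficients agree. By (\ref{top2}) and Lemma \ref{jost}, all limit points of $F(x,\zeta)$ as $|x|\to\infty$ are diagonal. Hence $T\to D$ as $|x|\to\infty$.

Each $f_\zeta$ is proportional to a solution of (\ref{gsp}). Differentiating (\ref{lin}) therefore gives $(\zeta T_x+TS)f_\zeta=0$. The columns of $\adj T(x,\zeta)$ are multiples of $f_\zeta$, so the rational function $(zT_x+TS)T^{-1}$ has no poles. It is bounded at infinity, and thus equals its value $\wt S=T_0ST_0^{-1}$ at $z=0$. This defines $\wt v$ and proves (\ref{Tx}).

Taking the trace of the coefficient of $z^n$ in (\ref{Tx}), we find
\[
(\tr T_{n-1})_x=4h(\sinh^2\wt v-\sinh^2v).
\]
The function $\tr T_{n-1}$ has the same limit at $\pm\infty$, and $\sinh^2$ has a fixed sign in each case. Hence $E(\wt v)=E(v)$. Finally, $TFD^{-1}$ has the equation and the limits that define $\wt F$, which proves (\ref{key}).
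\end{pf}

In continuity statements the degree of $\theta$ is kept bounded.

\begin{theorem}\label{flow}
Every $v\in X$ has exactly one $e^{\theta\s_3}$-transform $\Phi_\theta v$. Moreover:

{\rm(i)} The map $(\theta,v)\mapsto\Phi_\theta v\in X$ is continuous, $\Phi_0$ is the identity, and $\Phi_\theta\Phi_{\theta'}=\Phi_{\theta+\theta'}$. Both $E$ and $a(z)$ are conserved.

{\rm(ii)} $\Phi_\theta v=v+\delta$, where $\delta\in L^2\cap C_0$ depends continuously on $(\theta,v)$ and vanishes for $\theta=0$.

{\rm(iii)} The action restricts to a continuous action on $X^1$, and conserves $\int|v_x|^2dx$.
\end{theorem}

\begin{pf}
(i) Let $t\ne0$. Apply Lemma \ref{dar} successively with steps $h_1,\dots,h_N$ of one sign and with sum $t$. One $h_0$ serves for all the steps, because $E$ does not change. As $\max|h_j|\to0$,
\begin{equation}\label{prod}
\prod_{j=1}^N(I+h_jz^n\s_3)\longrightarrow e^{tz^n\s_3}
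\end{equation}
locally uniformly. By Proposition \ref{cl}, $\Phi_{tz^n}v$ exists and has energy at most $E(v)$. Composition gives the same for every $\theta$.

Uniqueness gives the group law. Applying the energy inequality to $\Phi_{-\theta}$ shows that $E(\Phi_\theta v)=E(v)$. Continuity now follows from Proposition \ref{cl} and (\ref{top1}). For the same reason, the Darboux iterates converge to $\Phi_{tz^n}v$ in $X$.

(ii) By Proposition \ref{cl}, $T(\cdot,0)-I\in C_0$ depends continuously on $(\theta,v)$. Define $\delta\in C_0$ by $T(x,0)=e^{-\delta\s_1}$, choosing the branch continuously along $s\theta$, $0\le s\le1$. For nearby $(\theta',v')$ the difference $\delta'-\delta$ is uniformly small, and then
\[
\|\delta'-\delta\|_{L^2}\le C\,d(v',v)+C\,d(\Phi_{\theta'}v',\Phi_\theta v).
\]
This proves (ii).

(iii) Let $v\in X^1$. Then $\wt v=v+\delta$ is locally absolutely continuous; put $\wt u=\wt v_x$. The loop ${\cal T}=e^{\wt v\s_1}Te^{-v\s_1}$ satisfies
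\[
{\cal T}_x=z^{-1}[\s_3,{\cal T}]+\wt u\s_1{\cal T}-u{\cal T}\s_1,\qquad
{\cal T}=I+z(\tau_1\s_3+\tau_2\s_3\s_1)+O(z^2).
\]
The terms of order $z^0$ give $2\tau_2=u-\wt u$. The diagonal terms of order $z$ then give $2\tau_{1,x}=\wt u^2-u^2$. As $|x|\to\infty$ we have $\sinh v\to0$ and $\delta\to0$, so ${\cal T}\to e^{\theta\s_3}$. Thus $\tau_1$ has the same limit at both ends, and $\|\wt u\|_{L^2}=\|u\|_{L^2}$. By (ii), $\wt u=u+\delta_x$ depends continuously on the data as a distribution. Conservation of the norm upgrades this to continuity in $L^2$.
\end{pf}

\section{The Cauchy problem for the odd equations}

We now show that $\Phi_{tz^n}$ is the solution map of (\ref{hier}). We first need data that satisfy the integral constraints.

Let $v$ have compact support, and let $Y$ be the matrix solution of (\ref{gsp}) that equals $e^{x\s_3/z}$ to the left of the support. To the right of it,
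\[
Y=e^{x\s_3/z}{\cal S},\qquad {\cal S}=\mat{a(z)}{b(z)}{b(-z)}{a(-z)}.
\]
Here $a=\det F$ as before, $\det{\cal S}=1$, and $\cal S$ is entire in $1/z$ with ${\cal S}(\infty)=I$. Let ${\cal D}_n$ be the set of $v\in X\cap C_c^\infty$ for which $b(z)=O(z^{-n-2})$ as $z\to\infty$.

\begin{lemma}\label{dense}
${\cal D}_n$ is dense in $X$.
\end{lemma}

\begin{pf}
In this proof we regard $a$ and $b$ as functions of $k=1/z$. The Taylor coefficients of $a$ are real. Those of $b$ are real or imaginary according to the case.

Choose real $\chi_0,\dots,\chi_n\in C_c^\infty(1,2)$ with $\int x^j\chi_l\,dx=\delta_{jl}$, and let $w=\sum c_l\chi_l$. The part of $b_w/a_w$ linear in $c$ is $2k\int we^{-2kx}dx$. By the inverse function theorem, the Taylor coefficients of $b_w/a_w$ of orders $1,\dots,n+1$ can be given any small real (respectively imaginary) values, with $c$ of comparable size.

Given $v\in C_c^\infty$ and a large $L$, we can therefore choose $c=O(1/L)$ so that
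\[
\frac{b_w(k)}{a_w(k)}=-\frac{b_v(k/L)}{a_v(-k/L)}+O(k^{n+2}).
\]
The function $w_L(x)=w(x/L)$ is supported to the right of $v$. So $v+w_L$ has the scattering matrix ${\cal S}_w(Lk){\cal S}_v(k)$, whose upper right entry is
\[
a_w(Lk)b_v(k)+b_w(Lk)a_v(-k)=O(k^{n+2}).
\]
Thus $v+w_L\in{\cal D}_n$. Since $E(w_L)=O(1/L)$, we have $v+w_L\to v$.
\end{pf}

Put $W=F\diag(1,1/a)$, so that $\det W=1$.

\begin{lemma}\label{expa}
Let $v\in{\cal D}_n$ and $\tau>0$. There are constants $R,C,h_*$ such that every $\wt v$ obtained from $v$ by Darboux steps with $|h_j|\le h_*$ and $\sum|h_j|\le\tau$ satisfies
\begin{equation}\label{asy}
\Big\|\wt W(x,z)-I-\sum_{k=1}^n\wt W_k(x)z^{-k}\Big\|\le Cz^{-n-1},\qquad\|\wt W_k(x)\|\le C,
\end{equation}
for all $x$ and all real $z\ge2R$, with suitable matrices $\wt W_k(x)$.
\end{lemma}

\begin{pf}
Let $r=b/a$ and $W^\flat(z)=\s_1W(-z)\s_1$. Then
\[
W=Y\mat1{-r(z)}01e^{-x\s_3/z},\qquad W^\flat=Y\mat10{-r(-z)}1e^{-x\s_3/z}.
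\]
For large $R$ these are holomorphic in $|z|\ge R$, including $\infty$. To the left and to the right of the support, $W$ equals
\[
\mat1{-re^{2x/z}}01\qquad\text{and}\qquad\mat{a}0{b(-z)e^{-2x/z}}{1/a},
\]
respectively. So $W$ is bounded, uniformly in $x$, on $\Omega=\{\rho\ge0,\ |z|\ge R\}$. Let $\Sigma=\Omega\cap i\R$ and $P=(W^\flat)^{-1}W$. After increasing $R$, we have in operator norm, uniformly in $x$,
\begin{equation}\label{jump}
\|P-I\|\le\min(\tfrac12,\,C|z|^{-n-2})\quad\text{on }\Sigma.
\end{equation}

Take $h_*=\min(h_0,R^{-n}/2)$, and let $D$ be the product in (\ref{prod}). The function $\wt W=TWD^{-1}$ is holomorphic on $\Omega$, by Lemma \ref{jost} and because $D$ is invertible on $i\R$. It is meromorphic at $\infty$ and tends to $I$ along the positive axis, so $\wt W=I+O(1/z)$. On the half circle in $\pa\Omega$ it is bounded by Lemma \ref{bd}, uniformly in $x$ and in the choice of steps. On $\Sigma$ we have $\wt W=\wt W^\flat\wt P$ with $\wt P=DPD^{-1}$. There $D$ is a scalar multiple of a unitary matrix, so $\wt P$ also satisfies (\ref{jump}).

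As in the vanishing lemma \cite{Z}, apply Cauchy's theorem in $\Omega$ to
\[
\tr\big[(\wt W(z)-I)(\wt W^\flat(-\bar z)-I)^\dagger\big]=O(z^{-2}),
\]
where $\dagger$ is the Hermitian adjoint. On $\Sigma$ we have $-\bar z=z$ and, with $Z=\wt W^\flat-I$,
\[
\wt W-I=Z+Z(\wt P-I)+(\wt P-I).
\]
In the Hilbert--Schmidt $L^2(\Sigma)$ norm this gives $\|Z\|^2\le C+\frac12\|Z\|^2+C\|Z\|$. Since $\|Z\|$ is finite, it is uniformly bounded.

Consider the function equal to $\wt W-I$ in $\Omega$, to $\wt W^\flat-I$ in $-\Omega$, and to $0$ in $|z|<R$. It is the Cauchy integral of its jump $\omega$ across $\Sigma$ and the circle $|z|=R$. On $\Sigma$ the jump is $\pm(I+Z)(\wt P-I)$, so $\int\|\omega(\zeta)\|\,|\zeta|^n|d\zeta|\le C$. Now insert
\[
\frac1{\zeta-z}=-\sum_{k=1}^n\frac{\zeta^{k-1}}{z^k}+\frac{\zeta^n}{z^n(\zeta-z)},
\]
and note that $|\zeta-z|\ge z/2$ for $z\ge2R$.
\end{pf}

We shall use the following consequence of the uniqueness of asymptotic expansions.
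\begin{itemize}
\item[$(*)$] Suppose that functions with expansions as in (\ref{asy}), with common constants, converge pointwise for large $z$. Then their coefficients converge, and the limit has the corresponding expansion.
\end{itemize}

\begin{theorem}\label{main}
Let $m\ge1$ and $n=2m-1$.

{\rm(i)} Every strong solution of the $m$-th odd equation satisfies $v(t)=\Phi_{tz^n}v(0)$.

{\rm(ii)} For every $v_0\in{\cal D}_n$, the function $v(t)=\Phi_{tz^n}v_0$ is a global strong solution.

Hence each odd equation is globally well-posed in $X$: its solution map has a unique continuous extension to $\R\times X$, namely $\Phi_{tz^n}$. The flows of different orders commute.
\end{theorem}

\begin{pf}
(i) Put $V=\sum_{k=0}^nM_kz^{n-k}$. Since $S_t=G_m[S,\s_1]=-[S,M_n]$, the recursion (\ref{Mrec}) gives
\[
zV_x=[S,V]+S_t.
\]
Define $T$ by $T_t=VT$ and $T|_{t=0}=I$. It is a loop of determinant one, and $T\to e^{tz^n\s_3}$ as $|x|\to\infty$. Write $S_0$ for $S$ at $t=0$. For almost every $x$, the matrix $Z=zT_x-ST+TS_0$ solves $Z_t=VZ$ with zero initial value, so $Z=0$. Thus $TF|_{t=0}\,e^{-tz^n\s_3}$ is the Jost matrix of $v(t)$. This is (\ref{key}), and (i) follows.

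(ii) Fix $\tau$ and let $|t|\le\tau$. The Darboux iterates converge to $v(t)$ in $X$. By Lemmas \ref{jost} and \ref{expa} and by $(*)$, $W(x,t,z)$ satisfies (\ref{asy}) uniformly in $x$ and $t$. So does $W^{-1}=\adj W$. Therefore
\[
M=F\s_3F^{-1}=W\s_3W^{-1}=\sum_{k=0}^nM_k(x,t)z^{-k}+O(z^{-n-1})
\]
uniformly, and the $M_k$ are jointly continuous by $(*)$. Integrating $zM_x=[S,M]$ and comparing coefficients gives (\ref{Mrec}).

If $|x_\nu|\to\infty$ and $t_\nu\to t$, then $v(\cdot+x_\nu,t_\nu)\wto0$. Since $M$ is not affected by the diagonal factor $\Gamma$ of Lemma \ref{jost}, we get $M(x_\nu,t_\nu,z)\to\s_3$ for large $z$. By $(*)$, $M_k\in C([-\tau,\tau];C_0)$ for $1\le k\le n$.

It remains to verify the time evolution. Take $N$ equal steps $h=t/N$, and let $W^j$ belong to the $j$-th iterate. The transition matrix of one step is the polynomial
\[
T^j=W^{j+1}(I+hz^n\s_3)(W^j)^{-1}.
\]
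Expanding as $z\to+\infty$, we see that its constant term is $I+hQ^j$, where $Q^j$ is the coefficient of $z^{-n}$ in $W^{j+1}\s_3(W^j)^{-1}$. The $Q^j$ are uniformly bounded. They commute with $\s_1$, hence with each other.

If $N\to\infty$ and $jh\to s$, the $j$-th and $(j+1)$-th iterates both tend to $v(s)$ in $X$. Then $Q^j\to M_n(x,s)$ by $(*)$. Dominated convergence gives
\[
e^{-\delta(x,t)\s_1}=\lim_{N\to\infty}\prod_{j=0}^{N-1}(I+hQ^j)=\exp\int_0^tM_n(x,s)\,ds.
\]
By continuity in $t$, $\delta=\int_0^tG_m\,ds$. The final assertions follow from Lemma \ref{dense} and Theorem \ref{flow}.
\end{pf}

For $m=1$ the equation has a meaning for all data.

\begin{corollary}\label{sg}
For every $v_0\in X$ there is exactly one $v=v_0+\delta\in C(\R;X)$ with $\delta\in C(\R;L^2)$, $\delta(0)=0$ and $\delta_{xt}=2\sinh2v$ in the sense of distributions. It is $\Phi_{tz}v_0$. In particular, $w_{xt}=\sin w$ is globally well-posed in $L^2(\R)$ and in $H^1(\R)$, and $w_{xt}=\sinh w$ is globally well-posed in $H^1(\R)$, for data of any size.
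\end{corollary}

\begin{pf}
Strong solutions satisfy $\delta_x=2\int_0^t\sinh2v\,ds$. This identity passes to the limit by Theorem \ref{flow}, which proves existence.

Conversely, any solution in the stated class satisfies the same identity. Then $\delta_x\in C(\R;L^1+L^2)$, and so $\delta\in C(\R;C_0)$. Put
\[
U=z^{-1}S_0+\delta_x\s_1,\qquad V=z\s_3e^{-2\delta\s_1}.
\]
We have $V_x=\delta_x[\s_1,V]$ and $z^{-1}[S_0,V]=-2\sinh2v\,\s_1$. Hence $U_t-V_x+[U,V]=0$. The solution of $\Theta_t=V\Theta$, $\Theta|_{t=0}=I$, therefore satisfies $\Theta_x=U\Theta-z^{-1}\Theta S_0$. So the loop $T=e^{-\delta\s_1}\Theta$ satisfies (\ref{Tx}) and tends to $e^{tz\s_3}$ as $|x|\to\infty$. We conclude as in Theorem \ref{main}(i).

For the last sentence, put $v=iw/2$ or $v=w/2$, rescale $t$, and use Theorem \ref{flow}(ii),(iii).
\end{pf}

\section{Parametric representation of all finite energy solutions}

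Fix $v_0\in X$ and $t\ne0$. For $N\ge1$ put
\[
h_l=\frac{2lt}{N(N+1)},\quad 1\le l\le N,\qquad d=nN.
\]
Let $z_1,\dots,z_d$ be the roots in $\rho>0$ of the equations $h_lz^n=\pm1$. They are distinct. Let $(q_j,p_j)^T=F^\pm(x,z_j)$ be the Jost solution of $v_0$, taken with the sign that occurs in the equation for $z_j$. Define
\[
\Delta_N^\pm(x,t)=\det\Big(z_j^{\,k}\big(q_j\pm(-1)^kp_j\big)\Big)_{1\le j\le d,\ 0\le k\le d-1}.
\]

\begin{theorem}\label{par}
For large $N$ the determinants $\Delta_N^\pm(\cdot,t)$ have no zeros. The solution of the $m$-th odd equation with initial value $v_0\in X$ is given by
\begin{equation}\label{formula}
e^{2(v(x,t)-v_0(x))}=\lim_{N\to\infty}\left(\frac{\Delta_N^+(x,t)}{\Delta_N^-(x,t)}\right)^2,
\end{equation}
and the limit is uniform in $x\in\R$.
\end{theorem}

\begin{pf}
Let $T_N$ be the transition matrix of the $N$ Darboux steps. It has degree $d$ and leading coefficient $H\s_3^N$, where $H=h_1\cdots h_N$. Its determinant has the simple zeros $\pm z_j$. By (\ref{key}), the kernel of $T_N(z_j)$ is spanned by $(q_j,p_j)^T$. The loop symmetry gives
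\[
(1,1)\,T_N=\sum_{k=0}^dc_kz^k\,(1,(-1)^k),\qquad c_d=H,
\]
and therefore
\[
\sum_{k=0}^dc_kz_j^k\big(q_j+(-1)^kp_j\big)=0,\qquad 1\le j\le d.
\]

This system for $c_0,\dots,c_{d-1}$ has determinant $\Delta_N^+$. Suppose that it vanishes. Then there is a nonzero row polynomial $\omega$ of degree less than $d$, with $\omega(-z)=\omega(z)\s_1$, that annihilates the kernel of $T_N$ at all $2d$ points $\pm z_j$. The polynomial $\omega\adj T_N$ has degree less than $2d$ and vanishes at these points. So it is zero, which is impossible.

Cramer's rule now gives $c_0\Delta_N^+=\pm Hz_1\cdots z_d\,\Delta_N^-$. The $z_j$ are positive or occur in conjugate pairs, so $z_1\cdots z_d=1/|H|$. Also $c_0\ne0$, since $T_N(x,0)$ is invertible. Hence $c_0^{-2}=(\Delta_N^+/\Delta_N^-)^2$. By Proposition \ref{cl}, $c_0\to e^{-\delta}$ uniformly in $x$, and $\delta$ is bounded.
\end{pf}

\section{The even equations}

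In this section $v$ is real. Put
\[
\alpha=\int_{-\infty}^xe^{2v},\qquad\beta=\int_x^\infty e^{-2v},\qquad\kappa(v)=\sup_x\alpha\beta.
\]
The first even equation is the new integrable equation of \cite{Q}. With these limits of integration it reads $v_t=2\alpha\beta$. Its right-hand side is bounded exactly on the class ${\cal A}=\{v:\kappa(v)<\infty\}$, which is defined by Muckenhoupt's condition for Hardy's inequality \cite{Mu}. The class contains, for example, the primitives of all periodic or uniformly almost periodic $u$ with positive mean.

For $v\in\cal A$ define power series in $\la$ by
\[
\xi=\la\alpha+\la\int_{-\infty}^xe^{-2v}\xi^2,\qquad
\eta=\la\beta+\la\int_x^\infty e^{2v}\eta^2,\qquad
\frac{1+\xi\eta}{1-\xi\eta}=\sum_{j\ge0}g_j\la^{2j}.
\]
Integration by parts gives $\int_{-\infty}^xe^{-2v}\alpha^2\le2\kappa\alpha$ and $\int_x^\infty e^{2v}\beta^2\le2\kappa\beta$. Compare the recursions for the coefficients with that of the Catalan numbers, which are at most $4^j$. The coefficients of $\la^{2j+1}$ in $\xi$ and $\eta$ then lie in $[0,(8\kappa)^j\alpha]$ and $[0,(8\kappa)^j\beta]$. So the series converge for $|\la|^2\le1/(16\kappa)$, with $|\xi\eta|\le\frac14$. Positivity and Cauchy's estimate give
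\begin{equation}\label{gj}
2(\alpha\beta)^j\le g_j\le2(16\kappa)^j,\qquad j\ge1.
\end{equation}
From $\xi_x=\la(e^{2v}+e^{-2v}\xi^2)$ and $\eta_x=-\la(e^{-2v}+e^{2v}\eta^2)$ it follows that
\[
M=\frac{2i(\xi N_++\eta N_-)-(1+\xi\eta)\s_1}{1-\xi\eta}
\]
satisfies $M_x=-i\la[S,M]$ and $M^2=I$. Comparing coefficients shows that $G_j=(-1)^jg_j$ solves (\ref{rec}) with $G_0=1$. In particular $g_1=2\alpha\beta$.

Like the Green's function flows of \cite{KV}, the resulting equations are ordinary differential equations in a Banach space.

\begin{theorem}\label{even}
For $v_0\in\cal A$ and real constants $c_1,\dots,c_m$, the equation $v_t=\sum_{j=1}^mc_jg_j$ has a unique solution with $v(0)=v_0$ and $v-v_0\in C^1(\R;C_b)$. It satisfies $\kappa(v(t))\le16\kappa(v_0)$ for all $t$, and depends continuously on $v_0$ in the supremum distance.
\end{theorem}

\begin{pf}
By the estimates above, $g_j(v_0+\delta)$ is a bounded multilinear expression in $e^{\pm2\delta}\in L^\infty$ with values in $C_b$. Picard's theorem gives local existence, uniqueness and continuous dependence. By (\ref{gj}), global existence follows from the bound on $\kappa$, which we now prove.

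Let $V$ be the part of $\sum_jc_j\la^{-2j}M$ that contains the nonpositive powers of $\la$. Then $V_x=-i\la([S,V]+S_t)$. Hence the formal Laurent series $Z=M_t-[V,M]$ satisfies
\[
Z_x=-i\la[S,Z],\qquad\tr(ZM)=0.
\]
The coefficients of $M$ and $M_t$ have the form $O(\alpha)N_++O(\beta)N_-+O(1)\s_1$. Commutators preserve this form because $\alpha\beta$ is bounded, so the coefficients of $Z$ have it too.

If $Z\ne0$, its lowest nonzero coefficient is independent of $x$. It is then a multiple of $\s_1$, since $\alpha(-\infty)=\beta(+\infty)=0$. This contradicts $\tr(ZM)=0$, because $M=-\s_1$ at $\la=0$. Thus $M_t=[V,M]$.

On a compact time interval the series converge uniformly for small $\la$, so the integrated form of this identity holds for such $\la\ne0$. It gives $M(x,t,\la)=TM(x,0,\la)T^{-1}$, where $T_t=VT$, $T|_{t=0}=I$, and $T$ is holomorphic for $\la\ne0$. Therefore $M(x,t,\cdot)$ is holomorphic in the whole disc $|\la|^2<1/(16\kappa(v_0))$, and $\sum g_j\la^{2j}$ converges there. The lower bound in (\ref{gj}) yields $\alpha\beta\le16\kappa(v_0)$ at every $(x,t)$.
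\end{pf}

\section{Conclusion and Comparison}

The parametric solutions of \cite{Q} are built from solutions $(q_j,p_j)^T$ of (\ref{sp}) at finitely many parameters $\la_j$, subject to
\begin{equation}\label{con}
\sum_j(q_j^2-p_j^2)=c,\qquad c=\pm\tfrac14.
\end{equation}
The $\la_j$ are nonzero, since their negative powers enter the Hamiltonians. The next statement locates these potentials among the classes studied here.

\begin{proposition}
Suppose that (\ref{con}) holds on $\R$ with nonzero complex $\la_j$.

{\rm(i)} The potential $u$, real or complex, does not belong to $L^1(\R)$.

{\rm(ii)} If $u$ is real and the $q_j,p_j$ are bounded, then $v$ or $-v$ belongs to $\cal A$.
\end{proposition}

\begin{pf}
(i) Put $\Pi_j=(q_j,p_j)^T(-p_j,q_j)$. Then $\sum_j(\Pi_j+\s_1\Pi_j\s_1)=c\s_1$. It follows that
\[
{\cal P}=\la\sum_j\Big(\frac{\Pi_j}{\la-\la_j}+\frac{\s_1\Pi_j\s_1}{\la+\la_j}\Big)-c\s_1
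\]
satisfies ${\cal P}_x=[-i\la\s_3+u\s_1,{\cal P}]$.

Suppose that $u\in L^1$, and let $\la$ range over a small compact real interval $\Lambda$ around $0$. There is a matrix solution $\Psi$ of (\ref{sp}), continuous in $\la$, with $\Psi e^{i\la x\s_3}\to I$ uniformly as $x\to-\infty$. The matrix $K(\la)=\Psi^{-1}{\cal P}\Psi$ is independent of $x$, and
\[
{\cal P}_{12}(x,\la)=e^{-2i\la x}K_{12}(\la)+o(1),\qquad x\to-\infty.
\]
By the Riemann--Lebesgue lemma, ${\cal P}_{12}(x,\cdot)\to0$ weakly in $L^2(\Lambda)$. These functions lie in a fixed finite-dimensional space, so they converge in norm, and $K_{12}=0$. But $\Psi(x,0)$ commutes with $\s_1$, so $K_{12}(0)=-c\ne0$.

(ii) Put
\[
A=e^{2v}\re\sum_j\frac{i(q_j-p_j)^2}{2c\la_j},\qquad B=-e^{-2v}\re\sum_j\frac{i(q_j+p_j)^2}{2c\la_j}.
\]
By (\ref{sp}) and (\ref{con}), $A_x=e^{2v}$ and $B_x=-e^{-2v}$. Moreover $|A|\le CA_x$, $|B|\le-CB_x$, and $AB$ is bounded.

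If $A$ is positive somewhere, then $A\to\infty$ at $+\infty$. So $B\to0$ there, and $B=\beta$. Then $B\to\infty$ at $-\infty$, so $A=\alpha$ and $v\in\cal A$. Otherwise $A<0$ everywhere, and the same argument with the two ends interchanged gives $-v\in\cal A$.
\end{pf}

Part (i) shows that, contrary to the expectation in \cite{Q}, the Neumann-like formula contains no decaying soliton. Formula (\ref{formula}) supplies the explicit description asked for there. Each of its terms also uses finitely many spectral functions, and its limit gives every finite energy solution of every odd equation. By part (ii), the real potentials of bounded Neumann-like orbits are, up to sign, finite-dimensional families inside the class of Theorem \ref{even}.

For the sine-Gordon equation, Corollary \ref{sg} removes the smallness, the derivative and the zero-mean constraint assumed in \cite{PS}, and it admits kinks. For $m\ge2$ we know of no earlier well-posedness theorem. In that case the nested integrals in (\ref{rec}) are undefined for general $v\in X$, and the solution is the limit of strong solutions described in Theorem \ref{main}. We have not treated the Liouville seeds ($G_0=0$, $A_0B_0=0$) or the even equations with imaginary $v$.

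\end{document}
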